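\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Bipartite unique-neighbour expanders of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every pair of integers $c,d\geq 3$ we give a deterministic polynomial-time construction of $(c,d)$-biregular unique-neighbour expanders. Sets of up to linear size, on either side, have linearly many unique neighbours, and every large admissible number of vertices is attained. In particular, left degree $3$ suffices for any constant imbalance, and this is the smallest possible degree. More generally, we realize every large bounded degree sequence with minimum degree $3$, and we allow vertices of degree $2$ up to an asymptotically sharp threshold. The construction composes a lossless expander with an edge-coloured gadget in which every cycle contains a constant fraction of the colours.
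\end{abstract}

\section{Introduction}
Let $G=(L\sqcup R,E)$ be a bipartite graph. A \emph{unique neighbour} of a vertex set $S$ is a vertex that is joined to $S$ by exactly one edge. We call $G$ a \emph{two-sided $(m,\gamma)$-unique neighbour expander}, or an \emph{$(m,\gamma)$-expander} for short, if every set $S$ of at most $m$ vertices that is contained in one of the sides has at least $\gamma\abs{S}$ unique neighbours. We are interested in bounded degrees, constant $\gamma>0$, and $m$ linear in the number of vertices. Random $(c,d)$-biregular graphs have this property as soon as $c,d\geq3$.

Explicit unbalanced constructions have needed larger degrees. Asherov and Dinur \cite{AD} construct, for every imbalance $\alpha>1$, graphs of degrees $(c_0(q+1),\alpha c_0(q+1))$, where $c_0>5$ and $q$ is a prime power that is large in terms of $c_0$ and $\alpha$. In these graphs every small nonempty set on the left has at least one unique neighbour. Later work obtained expansion from both sides \cite{HMMP}, and eventually lossless expansion from both sides \cite{HLMRZ}, for degrees that are sufficiently large in terms of the imbalance.

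Our main theorem covers the whole range of degrees.

\begin{theorem}\label{thm:main}
For all integers $c,d\geq3$ there are constants $\delta,\gamma>0$ and $n_0$, and a deterministic algorithm, with the following property. Given sets $L,R$ with $c\abs{L}=d\abs{R}$ and $n=\abs{L}+\abs{R}\geq n_0$, the algorithm outputs in time $\poly(n)$ a simple $(c,d)$-biregular graph on $L\sqcup R$ that is a $(\delta n,\gamma)$-expander.
\end{theorem}

To our knowledge, no explicit construction with $c=3$ and arbitrarily large $d$ was known, even if one asks only for a single unique neighbour, and only for sets on the left. Theorem~\ref{thm:main} is a special case of a result in which every vertex may be given its own degree.

\begin{theorem}\label{thm:seq}
For every integer $\Delta\geq3$ and every $0<\eps<1$ there are constants $\delta,\gamma>0$ and $n_0$, and a deterministic algorithm, with the following property. Let $n=\abs{L}+\abs{R}\geq n_0$, and let $d_v\in\{2,\dots,\Delta\}$ be given for all $v\in L\sqcup R$, with $\sum_{v\in L}d_v=\sum_{v\in R}d_v$. Assume that
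\begin{equation}\label{eq:two}
\abs{\{v\in L: d_v=2\}}\leq(1-\eps)\abs{R}
\qquad\text{and}\qquad
\abs{\{v\in R: d_v=2\}}\leq(1-\eps)\abs{L}.
\end{equation}
Then the algorithm outputs in time $\poly(n)$ a simple $(\delta n,\gamma)$-expander on $L\sqcup R$ in which each vertex $v$ has degree exactly $d_v$.
\end{theorem}

Condition \eqref{eq:two} is asymptotically sharp, by the following well-known obstruction, whose proof is recalled in Appendix~\ref{app}.

\begin{claim}\label{clm:sharp}
If at least $(1+\eps)\abs{R}$ left vertices of a bipartite graph on $n$ vertices have degree $2$, then some nonempty set of $O_\eps(\log n)$ left vertices has no unique neighbour.
\end{claim}

The claim rules out $c=2<d$. If $c=1<d$, then two left vertices with the same neighbour have no unique neighbour. So Theorem~\ref{thm:main} gives unbalanced biregular unique neighbour expanders for exactly those degrees for which they exist. Its strength is the range of degrees: our constant $\gamma$ is small, and for large degrees the graphs of \cite{HLMRZ} have far more unique neighbours than ours.

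We now describe the construction. The routed product of \cite{AC,AD} combines a big graph with a fixed-size gadget, and its left degree is the product of their two left degrees. Its analysis needs fairly large sets in the gadget to have unique neighbours, which uses left degree at least $3$ inside the gadget alone. We can afford only two edges inside a gadget, since the third edge must connect different gadgets. A gadget of left degree $2$ is the edge-vertex incidence graph of an ordinary graph $H$. The edges of a cycle in $H$ have no unique neighbour, and $H$ has cycles of logarithmic length.

The main idea is to measure a set of edges by the number of \emph{colours} it uses. We colour $H$ with $r$ colours so that each cycle contains more than $\theta r$ of them, where $\theta$ depends on the degree of $H$ but not on $r$. This is possible when $H$ is exponentially large in $r$. We then put a copy of $H$ at each left vertex of an $r$-regular lossless expander $X$, and route an entire colour class along each edge of $X$. A set with no unique neighbour must contain a cycle in each copy that it meets, so it leaves that copy along more than $\theta r$ edges of $X$. If the set is small, expansion in $X$ shows that one of these edges meets none of the others at its far end, and this produces a unique neighbour. A connectivity property of the gadget takes care of sets on the right.

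This gives graphs with left degrees at most $3$ and large right degrees. To reach the prescribed degrees we split right vertices, and then join the resulting graphs to their mirror images in a block-triangular pattern.

Section~\ref{sec:related} discusses earlier constructions and an application to codes, and Section~\ref{sec:prelim} states the result on lossless expanders that we use. Splitting and joining are analysed in Section~\ref{sec:ops}, and the gadget is built in Section~\ref{sec:gadget}. In Section~\ref{sec:construction} we define the product and prove Theorems~\ref{thm:main} and~\ref{thm:seq}.

\section{Related work}\label{sec:related}
Alon and Capalbo \cite{AC} constructed regular unique neighbour expanders of degrees $3$, $4$ and $6$, whose double covers are balanced two-sided expanders. They also gave a one-sided family of imbalance $22/21$, and Asherov and Dinur \cite{AD} extended that construction to every imbalance. Kopparty, Ron-Zewi and Saraf \cite{KRS} showed that the big graph in the routed product can be the edge-vertex incidence graph of a mild spectral expander. Their theorem lets the left degree depend on the imbalance, although their argument, applied with a random gadget of left degree $3$, gives one-sided expanders of left degree $6$ and arbitrary imbalance. One-sided lossless expanders of large constant degree are due to Capalbo et al.\ \cite{CRVW}, with later constructions by Golowich \cite{Gol} and by Cohen, Roth and Ta-Shma \cite{CRT}.

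The first unbalanced two-sided unique neighbour expanders were given by Hsieh, McKenzie, Mohanty and Paredes \cite{HMMP}. After improvements in \cite{Chen,HLMOZ}, Hsieh, Lubotzky, Mohanty, Reiner and Zhang \cite{HLMRZ} obtained two-sided lossless expanders. All of these results concern sufficiently large degrees. We use the last one as a black box, so our work can be read as a degree reduction that preserves unique neighbours on both sides and allows any imbalance.

Small degrees are of particular interest in coding theory. Gallager \cite{Gal} showed that random $(c,d)$-regular low-density parity check codes have linear distance when $3\leq c<d$. Theorem~\ref{thm:main} gives explicit codes throughout this range, including codes of column weight $3$ and rate arbitrarily close to $1$.

\begin{corollary}
Let $3\leq c<d$. For every large $n$ such that $d$ divides $cn$, one can construct in deterministic polynomial time a binary parity check matrix with $n$ columns, each of weight $c$, and with all rows of weight $d$, whose code has rate at least $1-c/d$ and distance $\Omega_{c,d}(n)$.
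\end{corollary}
\begin{proof}
Take the biadjacency matrix of a graph from Theorem~\ref{thm:main}, with columns indexed by $L$. It has $cn/d$ rows. As in \cite{SS}, a unique neighbour of the support of a word is a violated check.
\end{proof}

Several of our ingredients have precedents. Our product is a variant of the routed product, which is itself the parity check graph of a Tanner code \cite{Tan}. Sending many coordinates along one edge of an expander is familiar from expander codes over large alphabets (see, e.g., \cite{RS}). Colourings in which every cycle has many colours have been studied as generalised acyclic edge colourings \cite{GGW,GR,NOZ}; we give a direct proof because we need a condition on cuts as well. The graphs that we colour are Cayley graphs of large girth in the style of Margulis \cite{Mar}. Breaking a long parity check into a chain of short ones is folklore.

\section{Preliminaries}\label{sec:prelim}
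\subsection{Notation}
We write $[r]=\{1,\dots,r\}$. Graphs have no loops, and may have parallel edges unless they are called simple. The set of neighbours of $S$ in $G$ is $N_G(S)$, and the set of its unique neighbours is $U_G(S)$. An edge \emph{leaves} a vertex set if exactly one of its endpoints is in the set.

The \emph{mirror image} of a bipartite graph is obtained by exchanging its two sides. Mirror images and disjoint unions of $(m,\gamma)$-expanders are again $(m,\gamma)$-expanders.

We use the following standard fact, proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:fill}
Suppose that each vertex of $L\sqcup R$ is assigned a number in $\{0,\dots,\Delta\}$, and that the numbers on the two sides have the same sum, which exceeds $2\Delta^2$. Then a simple bipartite graph with these degrees can be found in polynomial time.
\end{lemma}

\subsection{Two-sided lossless expanders}
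\begin{theorem}[{\cite[Theorem 2.2 and Remark 2.3]{HLMRZ}}]\label{thm:lossless}
For every $0<\eps<1$ there is $r_0$ such that the following holds for each fixed integer $r\geq r_0$. Given $m\geq1$, one can construct in deterministic time $\poly(m)$ an $r$-regular bipartite graph $X=(A\sqcup B,E_X)$ with $m\leq\abs{A}=\abs{B}=O_{\eps,r}(m)$ that is an $(m,(1-\eps)r)$-expander.
\end{theorem}

Let us spell out how this form follows from the one in \cite{HLMRZ}. Applied with accuracy $\eps/4$ and equal degrees, their theorem gives an integer $k=k(\eps)$ with the following property. For every large multiple $r'$ of $k$ one can construct, in time $\poly(n)$, an $r'$-regular bipartite graph on $\Theta(n)$ vertices in which $\abs{N(W)}\geq(1-\eps/4)r'\abs{W}$ for all sets $W$ occupying at most a certain constant fraction of either side. Let $n$ be a large constant multiple of $m$, choose $r\leq r'<r+k$, and delete $r'-r$ perfect matchings. If $r\geq4k/\eps$, then one-sided sets of size at most $m$ still satisfy $\abs{N(W)}\geq(1-\eps/2)r\abs{W}$. Counting edges now gives $\abs{U(W)}\geq2\abs{N(W)}-r\abs{W}\geq(1-\eps)r\abs{W}$.

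\section{Operations that preserve unique neighbours}\label{sec:ops}
We need one operation that lowers degrees and one that raises them. In this section $0<\gamma\leq1$.

\subsection{Splitting vertices}
To \emph{split} a right vertex $v$ into $k\geq1$ parts is to replace it by a path
\[
v_1,\ w_1,\ v_2,\ w_2,\ \dots,\ w_{k-1},\ v_k,
\]
and to reattach each old edge of $v$ to one of the right vertices $v_i$. The $w_i$ are new left vertices of degree $2$. If $d_1,\dots,d_k\geq2$ satisfy
\begin{equation}\label{eq:split}
\deg(v)=2+\sum_{i=1}^k(d_i-2),
\end{equation}
then the old edges can be distributed so that $v_i$ has degree $d_i$ for every $i$. Indeed, the path gives at most two edges to each $v_i$, and $2(k-1)$ edges in total. Splitting keeps a simple graph simple.

\begin{lemma}\label{lem:split}
Let $G$ be an $(m,\gamma)$-expander of maximum degree at most $\Delta$, and let $G'$ be obtained by splitting every right vertex into at most $\Delta$ parts. Then $G'$ is an $(m,\gamma/(3\Delta^2))$-expander.
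\end{lemma}
\begin{proof}
Consider first a left set $S\sqcup P$ of size at most $m$, where $S$ consists of old vertices and $P$ of new ones. Let $u$ be its number of unique neighbours in $G'$. Deleting the new vertices that are not in $P$ breaks each path into \emph{segments}, which begin and end at right vertices.

If $v\in U_G(S)$, then exactly one edge from $S$ reaches the path of $v$, say at $v_i$. If $v_i$ forms a segment by itself, then it is a unique neighbour. Otherwise its segment has an end other than $v_i$, and that end is a unique neighbour. Hence $u\geq\gamma\abs{S}$. If $v\notin N_G(S)$ and the path of $v$ meets $P$, then an end of a segment meeting $P$ is a unique neighbour. Since $P$ meets at least $\abs{P}/\Delta$ paths, we get $u\geq\abs{P}/\Delta-\Delta\abs{S}$. Together,
\[
\abs{S}+\abs{P}\leq\frac{u}{\gamma}+\Delta u+\frac{\Delta^2u}{\gamma}\leq\frac{3\Delta^2u}{\gamma}.
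\]

Now consider a right set $T'$ of size at most $m$, with $u$ unique neighbours. Let $T$ be the set of old right vertices all of whose parts lie in $T'$. Call an old right vertex \emph{partial} if some but not all of its parts lie in $T'$, and let $p$ be the number of partial vertices. The path of a partial vertex contains some $w_i$ with exactly one neighbour in $T'$, so $u\geq p$. A vertex of $U_G(T)$ that is not adjacent in $G$ to a partial vertex is a unique neighbour of $T'$, so $u\geq\gamma\abs{T}-\Delta p$. Therefore
\[
\abs{T'}\leq\Delta(\abs{T}+p)\leq\Delta\left(\frac{(1+\Delta)u}{\gamma}+u\right)\leq\frac{3\Delta^2u}{\gamma}.\qedhere
\]
\end{proof}

\subsection{Joining two graphs}
\begin{lemma}\label{lem:join}
Let $G_1=(L_1\sqcup R_1,E_1)$ and $G_2=(L_2\sqcup R_2,E_2)$ be disjoint $(m,\gamma)$-expanders. Let $G$ be obtained from their union by adding arbitrary edges between $L_1$ and $R_2$. If $G$ has maximum degree at most $\Delta$, then it is an $(m,\gamma^2/(\Delta+2))$-expander.
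\end{lemma}
\begin{proof}
Let $S=S_1\sqcup S_2$ with $S_i\subseteq L_i$ and $\abs{S}\leq m$, and put $u=\abs{U_G(S)}$. No edge joins $R_1$ to $L_2$, so $U_{G_1}(S_1)\subseteq U_G(S)$ and $u\geq\gamma\abs{S_1}$. Also $U_{G_2}(S_2)\setminus N_G(S_1)\subseteq U_G(S)$, so $u\geq\gamma\abs{S_2}-\Delta\abs{S_1}$. It follows that $\abs{S}\leq2u/\gamma+\Delta u/\gamma^2\leq(\Delta+2)u/\gamma^2$. The argument for right sets is the same, with the indices $1$ and $2$ exchanged.
\end{proof}

\section{Coloured gadget}\label{sec:gadget}
Let $D,r\geq2$ and $t\geq1$ be integers and let $0<\theta<1$. A \emph{$(D,r,t,\theta)$-gadget} is a finite simple graph $H$ with a distinguished vertex, the \emph{root}, in which some of the edges have colours from $[r]$, such that:
\begin{enumerate}
\item[(G1)] Every vertex other than the root has degree $D$, and every colour appears on exactly $t$ edges.
\item[(G2)] Every cycle contains more than $\theta r$ different colours.
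\item[(G3)] For every nonempty set $T$ of non-root vertices, the edges leaving $T$ include an uncoloured edge or two edges of different colours.
\end{enumerate}
Property (G2) will be used for left sets and (G3) for right sets. It is essential that $\theta$ in the next lemma does not depend on $r$.

\begin{lemma}\label{lem:gadget}
For every even $D\geq8$ there is $0<\theta<1$ such that for every $r\geq2$ there are an integer $t$ and two $(D,r,t,\theta)$-gadgets $H^0,H^1$ with the following properties. They have the same vertex set and root, each has an uncoloured edge, and $H^1$ has exactly one more edge than $H^0$.
\end{lemma}

Having two gadgets will let us control the number of vertices exactly. Both are assembled from copies of a single graph.

\begin{claim}\label{clm:colour}
For every even $D\geq8$ there is $0<\theta<1$ such that for every $r\geq2$ there are a simple $D$-regular graph $C$, an edge $xy$ of $C$, and a colouring of all the other edges with colours from $[r]$, such that:
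\begin{enumerate}
\item[(a)] every cycle of $C$ contains more than $\theta r$ different colours;
\item[(b)] every nonempty proper subset of $V(C)$ is left by two coloured edges of different colours.
\end{enumerate}
\end{claim}
\begin{proof}
The matrices $P=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free subgroup of $\SL_2(\mathbb{Z})$ \cite{San}. Hence the conjugates $g_i=Q^iPQ^{-i}$, for $i\in[D/2]$, also freely generate a free group. Let $\kappa\geq1$ be the largest operator norm of the matrices $g_i^{\pm1}$, and set
\[
\theta=\frac{1}{48D\kappa^3}.
\]
This number depends only on $D$. For a large prime $p>D$, let $C$ be the Cayley graph of $\SL_2(\mathbb{F}_p)$ with respect to the $g_i^{\pm1}$.

A nonempty reduced word of length $\ell$ in the $g_i^{\pm1}$ gives an integer matrix $W\neq I$, and the entries of $W-I$ have absolute value at most $\kappa^\ell+1\leq(2\kappa)^\ell$. So the word can be trivial modulo $p$ only if $p\leq(2\kappa)^\ell$. Thus, for large $p$, the graph $C$ is simple and $D$-regular, and its girth $g$ satisfies
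\begin{equation}\label{eq:girth}
\abs{V(C)}\leq p^3\leq(8\kappa^3)^g.
\end{equation}
In particular, $g\to\infty$ as $p\to\infty$.

Modulo $p$, the matrix $g_i$ is unipotent, is not the identity, and fixes the vector $(1,2i)^\top$. For $i\neq i'$ these two fixed vectors form a basis, in which $g_i$ is upper unitriangular and $g_{i'}$ is lower unitriangular. Their powers are then all the elementary matrices, so any two of the $g_i$ generate $\SL_2(\mathbb{F}_p)$. Let $C'$ be the spanning subgraph given by $g_1,g_2$, and let $C''$ be the one given by the remaining generators, of which there are at least two. Both graphs are connected and have even degrees. Hence every nonempty proper vertex set is left by a positive even number of edges of each of them.

Fix any edge $xy$. Divide $[r]$ into two palettes, each of size at least $\lfloor r/2\rfloor\geq r/3$. Colour the edges other than $xy$ independently and uniformly, using the first palette on $C'$ and the second on $C''$. Property (b) holds for every outcome.

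For (a), fix a set $J$ of at most $\theta r$ colours. A coloured edge has its colour in $J$ with probability at most $3\theta$. There are at most $\abs{V(C)}D^{\ell-1}$ cycles of length $\ell$, and each has at least $\ell-1$ coloured edges. Since $3\theta D=1/(16\kappa^3)$, a union bound over $J$ and over the cycles, together with \eqref{eq:girth}, shows that (a) fails with probability at most
\[
2^r\abs{V(C)}\sum_{\ell\geq g}(3\theta D)^{\ell-1}
\leq2^r(8\kappa^3)^g\cdot2(16\kappa^3)^{1-g}
=2^{r+5-g}\kappa^3.
\]
This is less than $1$ when $p$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Take $\theta$, $C$ and $xy$ from Claim~\ref{clm:colour}. Let $C_1,\dots,C_r$ be disjoint copies of $C-xy$, with the colours in $C_i$ shifted cyclically by $i$. In their union every colour appears exactly $t=\abs{E(C)}-1$ times. Write $x_i,y_i$ for the copies of $x,y$ in $C_i$.

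To form $H^1$, add a root $*$ and the uncoloured edges $*x_i$ and $*y_i$ for all $i$. To form $H^0$, start from $H^1$ and replace the two edges $*y_1$ and $*x_2$ by one uncoloured edge $y_1x_2$. Both graphs satisfy (G1). Each $C_i$ is connected by (b) and is adjacent to the root, so both graphs are connected.

A cycle inside one copy satisfies (G2) by (a). Any other cycle meets some $C_i$ and also has a vertex outside it. Exactly two edges leave $C_i$, one at $x_i$ and one at $y_i$, so the cycle contains a path from $x_i$ to $y_i$ in $C_i$. Adding the uncoloured edge $xy$ turns this path into a cycle of $C$. By (a), the path has more than $\theta r$ colours, which proves (G2).

Finally, let $T$ be a nonempty set of non-root vertices. If $T$ contains some but not all vertices of a copy, then (G3) follows from (b). Otherwise $T$ is a union of copies. By connectivity some edge leaves $T$, and this edge is uncoloured.
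\end{proof}

For fixed $D$ and $r$ the gadgets have constant size, and can be found by exhaustive search.

\section{Construction}\label{sec:construction}
\subsection{Coloured routed product}
Let $X=(A\sqcup B,E_X)$ be an $r$-regular bipartite graph. Number the edges at each $a\in A$ by $1,\dots,r$, and let $b(a,i)\in B$ be the other endpoint of the $i$th edge. For each $a\in A$ let $H_a$ be a $(D,r,t,\theta)$-gadget, and list its edges of colour $i$ as $e_a(i,1),\dots,e_a(i,t)$.

The \emph{coloured routed product} of $X$ and $(H_a)_{a\in A}$ is the following bipartite graph $G$.
\begin{itemize}
\item The left vertices are the pairs $(a,e)$, where $a\in A$ and $e$ is an edge of $H_a$.
\item The right vertices are the pairs $(a,v)$, where $a\in A$ and $v$ is a non-root vertex of $H_a$, together with the pairs $(b,j)\in B\times[t]$.
\item The vertex $(a,e)$ is joined to $(a,v)$ for each non-root endpoint $v$ of $e$. If $e=e_a(i,j)$, it is also joined to $(b(a,i),j)$.
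\end{itemize}
The graph $G$ is simple. A left vertex $(a,e)$ has degree between $1$ and $3$, and its degree is at most $2$ if $e$ is uncoloured. A right vertex $(a,v)$ has degree $D$. A right vertex $(b,j)$ has one neighbour for each edge of $X$ at $b$, so its degree is $r$.

\begin{lemma}\label{lem:product}
If $X$ is an $(m,(1-\theta/2)r)$-expander and every $H_a$ has at most $h$ edges, then $G$ is an $(m,1/(4h))$-expander.
\end{lemma}
\begin{proof}
\emph{Left sets.} Let $S$ be a set of at most $m$ left vertices. Put $S_a=\{e:(a,e)\in S\}$ and $W=\{a\in A:S_a\neq\emptyset\}$, so that $\abs{S}/h\leq\abs{W}\leq m$. For $a\in W$, call a colour $i$ \emph{private at $a$} if $b(a,i)\in U_X(W)$. The number of pairs $(a,i)\in W\times[r]$ for which $i$ is not private at $a$ is
\[
r\abs{W}-\abs{U_X(W)}\leq\tfrac12\theta r\abs{W}.
\]
So at least half of the vertices $a\in W$ have at most $\theta r$ non-private colours. Fix such an $a$. We show that $S$ has a unique neighbour whose edge to $S$ ends in $\{a\}\times S_a$.

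Suppose that $S_a$ contains an edge $e=e_a(i,j)$ whose colour $i$ is private, and let $b=b(a,i)$. The $i$th edge at $a$ is the only edge of $X$ between $b$ and $W$. Hence $(a,e)$ is the only neighbour of $(b,j)$ in $S$.

Otherwise $S_a$ uses at most $\theta r$ colours, so by (G2) it is a nonempty forest. It has at least two leaves, and one of them, say $v$, is not the root. Then $(a,v)$ is a unique neighbour of $S$.

Different choices of $a$ give different unique neighbours, so $\abs{U_G(S)}\geq\abs{W}/2\geq\abs{S}/(2h)$.

\medskip
\emph{Right sets.} Let $T$ be a set of at most $m$ right vertices, and put $u=\abs{U_G(T)}$. For $a\in A$ let $T_a=\{v:(a,v)\in T\}$, and define
\[
Z=\{a\in A:T_a\neq\emptyset\},\qquad
Y=\{b\in B:(b,j)\in T\text{ for some }j\}.
\]
Both $t$ and the number of non-root vertices of a gadget are at most $h$, so $\abs{T}\leq h(\abs{Z}+\abs{Y})$. We claim that for every
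\[
a\in U_X(Y)\cup\bigl(Z\setminus N_X(Y)\bigr)
\]
some vertex $(a,e)$ is a unique neighbour of $T$. Note that for such an $a$, at most one colour $i$ satisfies $b(a,i)\in Y$.

If $a\in Z$, then by (G3) there is an edge $e$ leaving $T_a$ that is uncoloured or has a colour $i$ with $b(a,i)\notin Y$. The only neighbour of $(a,e)$ in $T$ is then the one given by the endpoint of $e$ in $T_a$.

If $a\notin Z$, then $a\in U_X(Y)$. Choose $i,j$ with $(b(a,i),j)\in T$. As $T_a$ is empty, this vertex is the only neighbour of $(a,e_a(i,j))$ in $T$. This proves the claim.

Since $\abs{Y}\leq m$, the claim gives
\[
u\geq\abs{U_X(Y)}\geq\tfrac12r\abs{Y}
\qquad\text{and}\qquad
u\geq\abs{Z}-r\abs{Y}.
\]
Thus $\abs{Y}\leq u$ and $\abs{Z}\leq3u$, and so $\abs{T}\leq4hu$.
\end{proof}

\subsection{Blocks with a given right degree}
Splitting the right vertices of the product gives the pieces from which the final graph is assembled.

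\begin{lemma}\label{lem:block}
For every integer $d\geq3$ there are constants $K_d\geq1$ and $0<\gamma_d\leq1$ with the following property. Given $m\geq1$, one can compute in time $\poly(m)$ positive integers $\ell_d,\rho_d\leq K_dm$ satisfying
\begin{equation}\label{eq:block}
\frac{d\rho_d+m}{3}\leq\ell_d\leq d\rho_d,
\end{equation}
and, for each $s\in\{0,\dots,m\}$, a simple $(m,\gamma_d)$-expander that has $\rho_d$ right vertices, all of degree $d$, and $\ell_d+s$ left vertices, all of degree at most $3$.
\end{lemma}

We call this graph a \emph{$d$-block with surplus $s$}.

\begin{proof}
We choose the constants in order. Let $D=2+6(d-2)$, which is even and at least $8$, and take $\theta$ from Lemma~\ref{lem:gadget}. Take $r_0$ from Theorem~\ref{thm:lossless} with $\eps=\theta/2$, and fix $r\geq\max(r_0,D)$ such that $d-2$ divides $r-2$. Then take the gadgets $H^0,H^1$ for this $r$, and let $h$ be the number of edges of $H^1$. All these choices depend only on $d$.

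Given $m$, construct $X=(A\sqcup B,E_X)$ by Theorem~\ref{thm:lossless}. Use $H^1$ at $s$ vertices of $A$ and $H^0$ at the others, which is possible since $s\leq m\leq\abs{A}$. By Lemma~\ref{lem:product}, the product is an $(m,1/(4h))$-expander. Each right vertex has degree $D$ or $r$, and both numbers have the form $2+k(d-2)$ with $1\leq k\leq r$. By \eqref{eq:split}, we can split every right vertex into at most $r$ parts of degree exactly $d$. By Lemma~\ref{lem:split}, the result is an $(m,\gamma_d)$-expander with $\gamma_d=1/(12hr^2)$. Its left degrees are between $1$ and $3$.

The number $\rho_d$ of right vertices does not depend on $s$, and neither does the number of left vertices created by splitting. So the number of left vertices is $\ell_d+s$, with $\ell_d$ independent of $s$. Both $\ell_d$ and $\rho_d$ are constant multiples of $\abs{A}=O_d(m)$. For $s=0$ the graph has $d\rho_d$ edges, and the uncoloured gadget edges give at least $\abs{A}\geq m$ left vertices of degree at most $2$. Hence $\ell_d\leq d\rho_d\leq3\ell_d-m$, which is \eqref{eq:block}.
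\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:seq}}
We first prove Theorem~\ref{thm:seq} when all the prescribed degrees lie in $\{3,\dots,\Delta\}$. This case contains Theorem~\ref{thm:main}. The plan is to cover $L\sqcup R$ by blocks and mirror images of blocks. Edges will then be missing only on the left of the blocks and on the right of the mirror images, which is where Lemma~\ref{lem:join} allows us to add them.

\paragraph{Choosing the blocks.}
Let $M=\sum_{v\in L}d_v$ be the required number of edges, so that $M/\Delta\leq\abs{L},\abs{R}\leq M/3$. Below, $j$ ranges over $\{3,\dots,\Delta\}$. Put
\[
K=\max_jK_j,\qquad\gamma_0=\min_j\gamma_j,\qquad\sigma=\frac{1}{K\Delta},\qquad m=\left\lfloor\frac{M}{3K^3\Delta^5}\right\rfloor.
\]
Since $M\geq n$, for large $n$ we have $m>2\Delta^2$ and $m\geq n/(6K^3\Delta^5)$. Let $\ell_j,\rho_j$ be given by Lemma~\ref{lem:block} for this $m$. By \eqref{eq:block} and $\rho_j\leq Km$,
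\begin{equation}\label{eq:ratio}
(1+\sigma)\frac{j}{3}\leq\frac{\ell_j}{\rho_j}\leq j.
\end{equation}
Let $L^{(j)}$ and $R^{(j)}$ be the sets of left and right vertices with prescribed degree $j$, and define
\[
\lambda=\frac{1}{\abs{L}}\sum_j\abs{R^{(j)}}\frac{\ell_j}{\rho_j},
\qquad
\mu=\frac{1}{\abs{R}}\sum_j\abs{L^{(j)}}\frac{\ell_j}{\rho_j}.
\]
By \eqref{eq:ratio}, each of the two sums lies between $(1+\sigma)M/3$ and $M$. Therefore $1+\sigma\leq\lambda,\mu\leq\Delta$. The numbers
\[
\alpha=\frac{\mu-1}{\lambda\mu-1},\qquad\beta=\frac{\lambda-1}{\lambda\mu-1}
\]
lie in $[\sigma/\Delta^2,1]$, and satisfy $\lambda\alpha+\beta=1$ and $\alpha+\mu\beta=1$. For each $j$ we take $p_j$ disjoint $j$-blocks and $q_j$ mirror images of $j$-blocks, where
\[
p_j=\left\lfloor\frac{\alpha\abs{R^{(j)}}}{\rho_j}\right\rfloor,
\qquad
q_j=\left\lfloor\frac{\beta\abs{L^{(j)}}}{\rho_j}\right\rfloor.
\]

\paragraph{Matching the number of vertices.}
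If all surpluses are zero, these graphs have in total
\[
\sum_j(p_j\ell_j+q_j\rho_j)\ \text{ left vertices}
\qquad\text{and}\qquad
\sum_j(p_j\rho_j+q_j\ell_j)\ \text{ right vertices}.
\]
Without the rounding in $p_j$ and $q_j$, the totals would be $(\lambda\alpha+\beta)\abs{L}=\abs{L}$ and $(\alpha+\mu\beta)\abs{R}=\abs{R}$. So each total falls short of its target by an integer between $0$ and $2\Delta Km$. The number of blocks is
\[
\sum_jp_j\geq\frac{\alpha\abs{R}}{Km}-\Delta\geq\frac{\sigma M}{K\Delta^3m}-\Delta\geq3K\Delta-\Delta\geq2K\Delta,
\]
and in the same way $\sum_jq_j\geq2K\Delta$. The surplus of a block can add any number of left vertices from $0$ to $m$, and the surplus of a mirror image does the same on the right. We can therefore choose the surpluses so that the totals are exactly $\abs{L}$ and $\abs{R}$.

Let $G_1=(L_1\sqcup R_1,E_1)$ be the disjoint union of the blocks, and $G_2=(L_2\sqcup R_2,E_2)$ that of the mirror images. Both are $(m,\gamma_0)$-expanders. Since $p_j\rho_j\leq\abs{R^{(j)}}$, we can identify the right vertices of the $j$-blocks with distinct elements of $R^{(j)}$. Likewise, we identify the left vertices of the mirrored $j$-blocks with distinct elements of $L^{(j)}$. The remaining elements of $L$ and $R$ are identified arbitrarily with $L_1$ and $R_2$.

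\paragraph{Matching the degrees.}
Every vertex of $R_1\cup L_2$ now has its prescribed degree. Every vertex $v\in L_1\cup R_2$ has degree at most $3$, so its \emph{deficit} $d_v-\deg(v)$ lies in $\{0,\dots,\Delta\}$. The deficits on $L_1$ and on $R_2$ both sum to $M-\abs{E_1}-\abs{E_2}$. This sum exceeds $2\Delta^2$, because a single $j$-block contributes at least $3\ell_j-j\rho_j\geq m$ to it.

By Lemma~\ref{lem:fill}, we can add a simple bipartite graph between $L_1$ and $R_2$ whose degrees are the deficits. There were no edges between these two sets before, so the result is simple, and it has the prescribed degrees. By Lemma~\ref{lem:join}, it is a $(\delta n,\gamma)$-expander with
\[
\delta=\frac{1}{6K^3\Delta^5},\qquad\gamma=\frac{\gamma_0^2}{\Delta+2}.
\]
Each step takes deterministic polynomial time. This completes the case of minimum degree $3$, and with it the proof of Theorem~\ref{thm:main}.

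\paragraph{Vertices of degree two.}
In the general case of Theorem~\ref{thm:seq}, let $z_L$ and $z_R$ be the numbers of left and right vertices with prescribed degree $2$. By symmetry we may assume that $z_L\geq z_R$. Put $k=\abs{R}-z_L$. Then $k\geq\eps\abs{R}$ by \eqref{eq:two}, and there are $\abs{R}-z_R\geq k$ right vertices with prescribed degree at least $3$. So we can partition $R$ into $k$ groups, each of size at most $\lceil1/\eps\rceil$ and each containing such a vertex.

Form a smaller instance by deleting the left vertices of degree $2$ and replacing each group $J$ by one right vertex of prescribed degree
\[
d_J=2+\sum_{v\in J}(d_v-2).
\]
All degrees now lie between $3$ and $\Delta'=\Delta\lceil1/\eps\rceil$. With $M=\sum_{v\in L}d_v$ as before, the left degrees sum to $M-2z_L$, and the right degrees sum to $2k+M-2\abs{R}=M-2z_L$ as well. Since $2\abs{L}\leq\Delta\abs{R}$, we have $n\leq\Delta\abs{R}$, so the new instance has at least $k\geq\eps n/\Delta$ vertices.

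For large $n$, the case already proven gives a simple $(\delta'\eps n/\Delta,\gamma')$-expander for the new instance, where $\delta'$ and $\gamma'$ depend only on $\Delta'$. By \eqref{eq:split}, we can split the vertex of each group $J$ into $\abs{J}$ parts with degrees $(d_v)_{v\in J}$. This creates exactly $\abs{R}-k=z_L$ left vertices of degree $2$, so the resulting simple graph has the original prescribed degrees. By Lemma~\ref{lem:split}, it is a $(\delta'\eps n/\Delta,\ \gamma'/(3\Delta'^2))$-expander. This proves Theorem~\ref{thm:seq}.\qed

\section{Future work}
Our theorems settle which pairs of degrees can be attained, but they do not give the optimal number of unique neighbours. The gadget is exponentially large in the degree of the lossless expander, and the reciprocal of its size enters both $\delta$ and $\gamma$. Random graphs do much better, and the following question, which is closely related to the question on ultra-lossless expanders in \cite{HLMRZ}, is not answered here.

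\begin{question}
For $c,d\geq3$ and $\eps>0$, can one efficiently construct $(c,d)$-biregular graphs in which every left set $S$ of up to linear size has at least $(c-2-\eps)\abs{S}$ unique neighbours?
\end{question}

A more modest goal is a bound that does not deteriorate with the imbalance.

\begin{question}
Is there an absolute constant $\gamma>0$ such that Theorem~\ref{thm:main} holds with this $\gamma$ for $c=3$ and every $d\geq3$?
\end{question}

Finally, our graphs contain copies of a fixed gadget, so their girth is bounded. It would be interesting to attain all degrees together with logarithmic girth.

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Claim~\ref{clm:sharp}]
If a left vertex of degree $2$ sends both its edges to one right vertex, or if two left vertices of degree $2$ have the same neighbours, then we have a set of size at most $2$ with no unique neighbour. Otherwise, view each left vertex of degree $2$ as an edge between its two neighbours. This gives a simple graph on $R$ with average degree at least $2+2\eps$. By the Moore bound for irregular graphs \cite{AHL}, a graph with average degree $\bar d\geq2$ and girth $g$ has at least $(\bar d-1)^{\lfloor(g-1)/2\rfloor}$ vertices. So our graph has a cycle of length $O_\eps(\log n)$. Every right vertex lies on either zero or two edges of this cycle, and hence the corresponding set of left vertices has no unique neighbour.
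\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Pair the half-edges on the left with those on the right arbitrarily. This gives a bipartite multigraph with the required degrees. Suppose that $uv$ is a repeated edge, with $u\in L$. At most $\Delta^2$ edges have their left endpoint adjacent to $v$, and at most $\Delta^2$ edges have their right endpoint adjacent to $u$. So there is an edge $u'v'$, with $u'\in L$, such that neither $u'v$ nor $uv'$ is an edge. Replace one copy each of $uv$ and $u'v'$ by $uv'$ and $u'v$. The degrees do not change, and the number of adjacent pairs of vertices increases. That number is at most the number of edges, so after polynomially many steps the graph is simple.
\end{proof}

\end{document}
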